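\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\pr}{\mathrm{pr}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Chow motives of elliptic modular varieties]{A short proof of the Gordon--Murre theorem on elliptic modular surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordon and Murre decomposed the Chow motives of elliptic modular surfaces and threefolds. They deduced that these varieties have Chow--K\"unneth decompositions satisfying Murre's Conjectures B and D, and that the second step of the filtration on zero-cycles is the Albanese kernel. We give a short proof of these results over the same ground fields. An isomorphism of relative motives over the open modular curve is extended across the cusps in an arbitrary way. The errors factor through Lefschetz motives, and the one that has to be corrected has square zero.

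We also determine the multiplicity of the Lefschetz motive in the threefold, which had been left open, and correct one subsidiary assertion that fails in positive characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

According to the conjectures of [Murre, 1993], the Chow motive of a smooth projective variety $X$ should be a direct sum of motives $h^i(X)$, one for each cohomology group. The Chow group $\CH^j(X)$ should come only from the summands with $j\le i\le 2j$. The filtration so obtained should be canonical, with the homologically trivial cycles as its first step. Taken for all $X$, these statements are equivalent to Beilinson's conjecture on filtrations of Chow groups [Jannsen, 1994].

An early test in dimension three was carried out in [Gordon and Murre, 1996], cited below as [GM]. Let $E\to M$ be the universal elliptic curve of level $N\ge3$, let $X_1$ be its minimal smooth completion, and let $X_2$ be the standard smooth completion of $E\times_ME$. Gordon and Murre express $h(X_1)$ and $h(X_2)$ in terms of Lefschetz motives, the motive of the modular curve, and the motives $W_1,W_2$ of [Scholl, 1990]. From this they obtain Murre's conjectures, apart from some questions of canonicity. Their proof constructs explicit projectors with correction terms, checks case by case that these commute and restrict correctly, identifies their images, and then analyzes a residual projector at the cusps.

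Later work has treated more general varieties with more machinery. Chow--K\"unneth projectors for a class including Kuga varieties over Hilbert modular varieties are constructed in [Gordon, Hanamura and Murre, 2002, 2003, 2005], by way of relative projectors lifting the decomposition theorem. Over $\mathbb C$, a Chow--K\"unneth decomposition of $X_2$ also follows from [M\"uller-Stach and Saito, 2009, Thm.~2], whose proof uses mixed Hodge modules. Scholl's motives are characterized through weight structures in [Wildeshaus, 2009]. Relative decompositions for degenerations of torus rank one are obtained in [Bae et al., 2026] by Fourier transforms and logarithmic geometry.

Our proof extends no relative projectors other than Scholl's, which come from a finite group action. Over $M$ the motive of $E\times_ME$ is isomorphic to an evident direct sum. We take closures of cycles representing this isomorphism and its inverse. The cusp fibres are unions of split tori, so the resulting maps are inverse to each other up to product cycles. After a few Lefschetz summands are discarded, one of the two errors has square zero. A single inversion (Lemma 1.1.2) then makes all the summands orthogonal, identifies them, and shows that their complement is a sum of Lefschetz motives. This needs no explicit composition of cycles, no intersection matrix at the cusps, and no decomposition theorem.

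The ingredients have precedents. Closures of relative isomorphisms appear in [GM, 4.5.1], where they compare projectors already constructed, and in [M\"uller-Stach and Saito, 2009, 1.12]. The composition formula in Lemma 3.2.1 is that of [Corti and Hanamura, 2000]. The K\"unneth property of unions of tori is a simple case of [Fulton et al., 1995]. The principle that a motive whose identity is a sum of product cycles is a sum of Lefschetz motives can be found in [Totaro, 2016]. The use of the sign character at the cusps is Scholl's, and the counts of divisors follow [Shioda, 1972]. What we add is the observation that, if the whole isomorphism is extended at once, the construction of projectors becomes unnecessary.

Sections one and two fix notation and treat Scholl's motives. Section three extends relative correspondences over the cusps. Sections four, five and six prove Theorems 4.2, 5.1 and 6.2, which are numbered as the corresponding main results of [GM]; no result of that paper is used. Our statements differ from theirs in two ways. We compute all the multiplicities in Theorem 4.2. We also show that $\CH^1(W_1)$ is the Mordell--Weil group tensored with $\Q$. Its vanishing, asserted in [GM], holds in characteristic zero but is false in general (Remark 6.4).

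\section{Chow motives and Murre's conjectures}

We recall the standard facts that we need and prove the splitting lemma. Throughout, $K$ is a field and Chow groups have rational coefficients. Cohomology is geometric $\ell$-adic cohomology for any $\ell\ne\operatorname{char}K$, with Tate twists suppressed. The results for Betti cohomology follow by comparison.

\subsection*{1.1. Chow motives}
For $S$ smooth and quasi-projective over $K$, let $\cM(S)$ be the category of contravariant Chow motives of smooth projective $S$-schemes [Deninger and Murre, 1991], [Scholl, 1994]. Let $\one$ be the unit and $\LL$ the Lefschetz motive. We write $A\LL^a$ for $A\otimes\LL^{\otimes a}$, and $nA$ for a sum of $n$ copies of $A$. If $X/S$ has relative dimension $d$, then
\[
\Hom\bigl(h(X)\LL^a,h(Y)\LL^b\bigr)=\CH^{d+a-b}(X\times_SY).
\]
For $A$ in $\cM(K)$ put $\CH^j(A)=\Hom(\LL^j,A)$, so that $\CH^j(A\LL^a)=\CH^{j-a}(A)$.

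\subsubsection*{1.1.1. Tate motives}
A \emph{Tate motive} is a finite direct sum of powers of $\LL$ in $\cM(K)$. The group $\Hom(\LL^a,\LL^b)$ is $\Q$ if $a=b$ and zero otherwise, so Tate motives form a category equivalent to that of finite-dimensional graded vector spaces. Hence a direct summand of a Tate motive is Tate, and a morphism of Tate motives that is zero on cohomology is zero.

A product correspondence $y\times z:h(X)\LL^a\to h(Y)\LL^b$, with $z\in\CH^j(Y)$, factors through $\LL^{j+b}$. The two arrows are $y$ and $z$.

\begin{stmt}{Lemma 1.1.2}
Let $\Phi:B\to A$ and $\Psi:A\to B$ be morphisms in $\cM(K)$. Suppose that
\begin{enumerate}
\item $1-\Phi\Psi$ factors through a Tate motive;
\item $1-\Psi\Phi$ factors as $B\xrightarrow{u}T\xrightarrow{v}B$, where $T$ is Tate and $v$ is zero on cohomology.
\end{enumerate}
Then $A$ is isomorphic to the direct sum of $B$ and a Tate motive.
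\end{stmt}

\begin{proof}
The endomorphism $uv$ of $T$ is zero on cohomology, hence zero. Thus $(vu)^2=0$, and $\Psi\Phi=1-vu$ is invertible. Therefore $e=\Phi(\Psi\Phi)^{-1}\Psi$ is a projector on $A$ with image isomorphic to $B$. Since $(1-e)\Phi=0$, the complementary projector $1-e=(1-e)(1-\Phi\Psi)$ factors through a Tate motive. Its image is a direct summand of that motive, and so is Tate.
\end{proof}

\subsubsection*{1.1.3. Divisors and zero-cycles}
Let $X$ be smooth, projective and geometrically connected of dimension $d$, and let $A=(X,p)$ be a summand of $h(X)$. The subscripts $\hom$, $\Alb$ and $\AJ$ denote the kernels of the cycle class, Albanese and Abel--Jacobi maps. The last is considered in characteristic zero, relative to a complex embedding of a field of definition. We use the following standard facts.
\begin{enumerate}
\item[(a)] $\CH^j(A)=0$ unless $0\le j\le d$, and $\CH^0(A)$ injects into $H^0(A)$.
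\item[(b)] If $H^1(A)=0$, then $\CH^1(A)$ injects into $H^2(A)$.
\item[(c)] If $H^{2d-1}(A)=0$, then $\CH^d_{\hom}(A)\subseteq\CH^d_{\Alb}(X)$. A correspondence taking zero-cycles to zero-cycles preserves Albanese kernels.
\item[(d)] In characteristic zero, if $H^{2j-1}(A)=0$, then $\CH^j_{\hom}(A)\subseteq\CH^j_{\AJ}(X)$.
\end{enumerate}
Here (a) is clear. For (b) and (c) we may take $K$ algebraically closed, since rational Chow groups inject under field extension. Then $\CH^1_{\hom}(X)$ is the group of points of the Picard variety, tensored with $\Q$. Correspondences induce homomorphisms, up to isogeny, of Picard and Albanese varieties. These are compatible with the actions on cycles and on the rational Tate modules $H^1$ and $H^{2d-1}$; see [Murre, 1990] and [Scholl, 1994, \S\S3--4]. A homomorphism that vanishes on Tate modules is zero, which gives (b) and (c). Assertion (d) is the functoriality of the Abel--Jacobi map.

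\subsection*{1.2. The conjectures}
A \emph{Chow--K\"unneth decomposition} is a decomposition $h(X)=\bigoplus_{i=0}^{2d}h^i(X)$ in which $h^i(X)$ has cohomology only in degree $i$. It defines a filtration
\[
F^\nu\CH^j(X)=\bigoplus_{i\le 2j-\nu}\CH^j(h^i(X)).
\]
Murre's conjectures are these.
\begin{enumerate}
\item[(A)] A Chow--K\"unneth decomposition exists.
\item[(B)] $\CH^j(h^i(X))=0$ if $i<j$ or $i>2j$.
\item[(C)] The filtration does not depend on the decomposition.
\item[(D)] $F^1\CH^j(X)=\CH^j_{\hom}(X)$.
\end{enumerate}
As in [GM, 6.1], results on Conjecture C are understood in the following sense: steps of the filtration are identified with subgroups defined without reference to projectors.

\section{Elliptic modular varieties and Scholl's motives}

Fix $N\ge3$, and assume that $2N$ is invertible in $K$ and that $K$ contains the $N$th roots of unity. We describe the varieties and show that each of Scholl's motives has cohomology in a single degree.

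\subsection*{2.1. The curve, the surface and the threefold}
For the following constructions see [Deligne and Rapoport, 1973], [Deligne, 1969, Lemmes 5.4, 5.5] and [Scholl, 1990]. Let $M$ be the geometrically connected modular curve of full level $N$ determined by a value of the Weil pairing. Let $C$ be its smooth completion and $c$ the number of cusps; all the cusps are $K$-rational. The universal elliptic curve $\phi:E\to M$ has a minimal smooth completion $X_1\to C$. Its cusp fibres are split N\'eron $N$-gons, whose sides are permuted transitively by the $N$-torsion translations.

The fibre product $X_1\times_CX_1$ is singular exactly at the pairs of vertices of these polygons, where it has local equation $xy=zw$. Blowing up these points gives the smooth projective threefold $X_2$, with exceptional components $\mathbb P^1\times\mathbb P^1$.

Put $X_0=C$. For $k=0,1,2$ let $f:X_k\to C$ be the structure map, let $U_k=f^{-1}(M)$ be the $k$th fibre power of $E/M$, and let $D_k=X_k\setminus U_k$ with its reduced structure. A cusp fibre of $X_k$ has $\nu_k$ components, where $\nu_1=N$ and $\nu_2=2N^2$. The description above also shows:
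\begin{quote}
$(*)$\quad $D_k$ has a finite filtration by closed subsets whose successive differences are split tori $\mathbb G_m^s$, $s\ge0$.
\end{quote}

\subsection*{2.2. Scholl's motives}
Translations and inversion give an action of $G_1=(\Z/N)^2\rtimes\mu_2$ on $X_1$ over $C$. Together with the exchange of factors, they give an action of $G_2=G_1^2\rtimes\mathfrak S_2$ on $X_2$. Let $\varepsilon:G_k\to\{\pm1\}$ be the character that is trivial on translations and equals $-1$ on the inversion of each factor and on the exchange. For $k=1,2$ set
\[
P_k=\frac1{|G_k|}\sum_{g\in G_k}\varepsilon(g)\,g^*,\qquad W_k=(X_k,P_k).
\]
The projector $P_k$ equals its transpose. The same formula defines a relative projector $P_k^\circ$ and a motive $V_k=(U_k,P_k^\circ)$ in $\cM(M)$.

For $k=0$ we take the identity projectors, so that $V_0=\one$ and $W_0=h(C)$. The choice of a cusp gives
\[
W_0=\one\oplus J\oplus\LL,\qquad J=h^1(C).
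\]

\begin{stmt}{Lemma 2.2.1}
Let $k=1$ or $2$.
\begin{enumerate}
\item $P_k$ annihilates the class of every component of $D_k$.
\item $H^i(W_k)=0$ for $i\ne k+1$.
\end{enumerate}
\end{stmt}

Part (2) is contained in [Scholl, 1990, Thm.~1.2.1]. In these dimensions it has a short direct proof.

\begin{proof}
(1) The elements $g:x\mapsto b-x$ of $G_1$ have $\varepsilon(g)=-1$ and induce all the reflections of each polygon. So each side and each vertex is stable under such a $g$. A component of $D_2$ lies over a product of two sides or of two vertices, and is therefore stable under some $(g,1)$. Finally, if $g^*Z=Z$ and $\varepsilon(g)=-1$, then $P_kZ=P_kg^*Z=-P_kZ$.

(2) Work over an algebraic closure of $K$, and let $\cF=R^1\phi_*\Q_\ell$. Translations act trivially on the cohomology of the fibres, and inversion acts by $(-1)^q$ on $R^q\phi_*\Q_\ell$. The exchange acts on $\cF\otimes\cF$ by $x\otimes y\mapsto-y\otimes x$. Hence the $\varepsilon$-part of $R^qf_*\Q_\ell|_M$ is $\Sym^k\cF$ if $q=k$, and zero otherwise.

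Since the $j$-invariant is nonconstant, the monodromy of $\cF$ is open in $\mathrm{SL}_2(\Z_\ell)$, by Igusa's theorem [Deligne, 1980, 3.5.5]. So $\Sym^k\cF$ has no nonzero global section, and the Leray spectral sequence gives
\[
P_k^\circ H^i(U_k)=H^{i-k}(M,\Sym^k\cF)=0\qquad(i\le k).
\]
By purity, the kernel of $H^i(X_k)\to H^i(U_k)$ is zero for $i\le1$, and for $i=2$ it is spanned by the components of $D_k$. With (1) this gives $P_kH^i(X_k)=0$ for $i\le k$. As $P_k$ equals its transpose, Poincar\'e duality gives the same for $i\ge k+2$.
\end{proof}

\section{Extension of relative correspondences over the cusps}

We first write down the motives of $U_1$ and $U_2$ over $M$. We then show that any identity between relative correspondences remains true on the completions, up to product cycles.

\subsection*{3.1. The relative motives}
We use the theorem of [Deninger and Murre, 1991, Thm.~3.1] and [K\"unnemann, 1994, Thm.~3.3.1] in the case of an elliptic curve. It gives a decomposition
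\[
h(E/M)=\one\oplus V\oplus\LL\qquad\text{in }\cM(M),
\]
on whose summands $[s]^*$ acts by $1,s,s^2$ for every integer $s$. Moreover, the summand of $V\otimes V$ fixed by the exchange of the factors of $E\times_ME$ is isomorphic to $\LL$.

A translation $\tau$ by an $N$-torsion section satisfies $\tau^*[N]^*=[N]^*$. Since $[N]^*$ is invertible, $\tau^*=1$. It follows that $V_1=V$ and $V\otimes V\simeq V_2\oplus\LL$. Expanding $(\one\oplus V\oplus\LL)^{\otimes k}$, we get
\begin{equation}\tag{3.1.1}
\begin{aligned}
(U_1,1-P_1^\circ)&\simeq V_0\oplus V_0\LL,\\
(U_2,1-P_2^\circ)&\simeq V_0\oplus3V_0\LL\oplus V_0\LL^2\oplus2V_1\oplus2V_1\LL.
\end{aligned}
\end{equation}

\subsection*{3.2. Extensions}
Let $a,b\in\{0,1,2\}$. Say that $\gamma\in\CH(X_a\times X_b)$ \emph{extends} $\alpha\in\CH(U_a\times_MU_b)$ if some class on $X_a\times_CX_b$ has push-forward $\gamma$ and restriction $\alpha$. This relation is compatible with linear combinations. It preserves degrees, since on either side a correspondence of degree $r$ is a cycle of dimension $b+1-r$. Every $\alpha$ has an extension, namely the closure of a representing cycle. Also $P_k$ extends $P_k^\circ$, and the identity extends the identity.

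\begin{stmt}{Lemma 3.2.1}
\begin{enumerate}
\item If $\gamma,\gamma'$ extend composable correspondences $\alpha,\alpha'$, then $\gamma'\circ\gamma$ extends $\alpha'\circ\alpha$.
\item If $\gamma\in\CH(X_a\times X_b)$ extends $0$, then $\gamma$ is a sum of products $y\times z$ with $z$ supported on $D_b$.
\end{enumerate}
\end{stmt}

\begin{proof}
(1) Call the three varieties $X,Y,Z$. Choose classes $\xi$ on $X\times_CY$ and $\xi'$ on $Y\times_CZ$ as in the definition. As $Y$ is smooth over $K$, its diagonal $\delta$ is a regular embedding. The base change of $(X\times_CY)\times(Y\times_CZ)\to Y\times Y$ along $\delta$ is $X\times_CY\times_CZ$. So the refined Gysin map defines a class
\[
\pr_{XZ*}\,\delta^!(\xi\times\xi')\in\CH(X\times_CZ).
\]
The map $\delta^!$ commutes with proper push-forward and with restriction to open sets [Fulton, 1984, Thm.~6.2(a),(b)]. Hence this class pushes forward to $\pr_{XZ*}\delta^!(\gamma\times\gamma')$ and restricts to $\pr_{XZ*}\delta^!(\alpha\times\alpha')$. In each of these two expressions the ambient variety is smooth over $Y\times Y$, so $\delta^!$ is the ordinary pull-back [ibid., Thm.~6.2(c)]. They are therefore the usual formulas for $\gamma'\circ\gamma$ and $\alpha'\circ\alpha$.

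(2) By the localization sequence, $\gamma$ comes from $X_a\times D_b$. A split torus $S$ is open in an affine space, so every class on $X_a\times S$ has the form $y\times[S]$ [ibid., Props.~1.8, 1.9]. By localization and induction along the filtration $(*)$, the group $\CH(X_a\times D_b)$ is spanned by the classes $y\times[\overline S]$, where $S$ runs over the strata.
\end{proof}

\section{Decomposition of the Chow motives $h(X_1)$ and $h(X_2)$}

We now extend (3.1.1) and apply Lemma 1.1.2. This determines the two motives up to a Tate summand, whose multiplicities are then found by counting divisors.

\subsection*{4.1. Notation}
Let $E_\eta$ be the generic fibre of $E\to M$, and put $\MW=E_\eta(K(C))\otimes\Q$. For a motive $A$ let $\rho(A)=\dim_\Q\CH^1(A)/\CH^1_{\hom}(A)$. Finally, set
\[
B_1=J\oplus J\LL,\qquad B_2=J\oplus3J\LL\oplus J\LL^2\oplus2W_1\oplus2W_1\LL.
\]

\begin{stmt}{Theorem 4.2}
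In $\cM(K)$ there are isomorphisms
\begin{align*}
h(X_1)&\simeq\one\oplus m\LL\oplus\LL^2\oplus J\oplus J\LL\oplus W_1,\\
h(X_2)&\simeq\one\oplus n\LL\oplus n\LL^2\oplus\LL^3\oplus J\oplus3J\LL\oplus J\LL^2\\
&\qquad\oplus2W_1\oplus2W_1\LL\oplus W_2,
\end{align*}
where $m=2+(N-1)c$ and $n=4+(2N^2-1)c$. In each, the last summand is the one cut out by $P_k$.
\end{stmt}

\subsection*{4.3. The decomposition up to a Tate motive}
Fix $k\in\{1,2\}$ and put $A=(X_k,1-P_k)$. Let $B'$ be the right-hand side of (3.1.1) with $V_0,V_1$ replaced by $W_0,W_1$. Choose an extension of each component of the isomorphism (3.1.1) and of its inverse. Compose each extension with the projectors defining its source and target; by Lemma 3.2.1(1) it still extends the same component. This gives morphisms
\[
\Phi':B'\to A,\qquad\Psi':A\to B'.
\]
By Lemma 3.2.1(1) again, $1-\Phi'\Psi'$ and all the matrix entries of $1-\Psi'\Phi'$ extend $0$. By Lemma 3.2.1(2) and 1.1.1, both endomorphisms factor through Tate motives. More precisely, $1-\Psi'\Phi'=v'u'$, where $v':T\to B'$ has Tate source and each component of $v'$ is a class
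\[
P_b(z)\in\CH^j(W_b),\qquad b\in\{0,1\},\quad z\text{ supported on }D_b.
\]

Since $W_0=\one\oplus J\oplus\LL$, the motive $B'$ is the direct sum of $B_k$ and a Tate motive. Let $\iota:B_k\to B'$ and $q:B'\to B_k$ be the inclusion and the projection, and put $\Phi=\Phi'\iota$ and $\Psi=q\Psi'$. Then
\[
1-\Phi\Psi=(1-\Phi'\Psi')+\Phi'(1-\iota q)\Psi'
\]
factors through a Tate motive, and $1-\Psi\Phi=(qv')(u'\iota)$.

We claim that $qv'$ is zero on cohomology. Its components in twists of $J$ are so because $J$ has no even cohomology. Its components in twists of $W_1$ are classes $P_1(z)\in\CH^j(W_1)$. For $j=1$ these vanish by Lemma 2.2.1(1), and for $j\ne1$ we have $H^{2j}(W_1)=0$ by Lemma 2.2.1(2). So Lemma 1.1.2 applies, and
\begin{equation}\tag{4.3.1}
h(X_k)=A\oplus W_k\simeq\Bigl(\bigoplus_jt_j\LL^j\Bigr)\oplus B_k\oplus W_k
\end{equation}
for certain integers $t_j\ge0$.

\subsection*{4.4. The multiplicities}
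The Betti numbers of $B_k\oplus W_k$ vanish in degrees $\le0$ and are symmetric about $k+1$. Hence $t_j=0$ for $j<0$, $t_0=1$, and $t_j=t_{k+1-j}$ by Poincar\'e duality. It remains to find $t_1$.

Restriction $\CH^1(X_k)\to\CH^1(E_\eta^k)$ is surjective. Its kernel is spanned by $f^*\CH^1(C)$ and the components of $D_k$. We have $\End(E_\eta)=\Z$, since $j$ is nonconstant. The usual descriptions of divisors on a curve and on a product of curves therefore give
\[
\CH^1(E_\eta)=\Q\oplus\MW,\qquad\CH^1(E_\eta^2)\simeq\Q^3\oplus\MW^{2}.
\]
For $k=1$, the projector $P_1$ annihilates the kernel of restriction, and it projects $\CH^1(E_\eta)$ onto $\MW$. Thus
\begin{equation}\tag{4.4.1}
\CH^1(W_1)\simeq\MW.
\end{equation}
Let $r=\dim\MW$. By 1.1.3(b) we have $r=\rho(W_1)$, which is finite, and (4.3.1) gives
\begin{equation}\tag{4.4.2}
\rho(X_k)=t_1+kr.
\end{equation}

On the other hand, the zero section splits $f^*$, so that $h(X_k)=h(C)\oplus R$. By (4.3.1) we have $H^1(R)=0$. So 1.1.3(b) gives
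\[
\rho(X_k)=1+\dim\bigl(\CH^1(X_k)/f^*\CH^1(C)\bigr).
\]
In this quotient the components of $D_k$ satisfy only the $c$ relations given by the full cusp fibres. Indeed, a rational function with vertical divisor is constant on the generic fibre, and so comes from $C$. Hence
\[
\rho(X_k)=1+(\nu_k-1)c+(2k-1)+kr.
\]
Comparison with (4.4.2) gives $t_1=2k+(\nu_k-1)c$. This proves Theorem 4.2.\qed

\subsubsection*{Remark 4.4.3}
In [GM, 4.2.1] the integer $n$ is left undetermined. The value given there for $m$ is $(N-1)c$, which omits the two copies of $\LL$ coming from a fibre and the zero section.

\section{Chow--K\"unneth decompositions of $X_1$ and $X_2$}

Conjecture A now follows by sorting the summands.

\begin{stmt}{Theorem 5.1}
The varieties $X_1$ and $X_2$ have Chow--K\"unneth decompositions with the following summands, up to isomorphism.
\[
\begin{array}{c|c|c}
i&h^i(X_1)&h^i(X_2)\\ \hline
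0&\one&\one\\
1&J&J\\
2&m\LL\oplus W_1&n\LL\oplus2W_1\\
3&J\LL&3J\LL\oplus W_2\\
4&\LL^2&n\LL^2\oplus2W_1\LL\\
5&&J\LL^2\\
6&&\LL^3
\end{array}
\]
\end{stmt}

\begin{proof}
By Lemma 2.2.1(2), every summand in Theorem 4.2 has cohomology in a single degree. Let $h^i(X_k)$ be the sum of those of degree $i$.
\end{proof}

\section{The filtration on the Chow groups of $X_1$ and $X_2$}

The remaining results are read off from Theorem 5.1 with the help of 1.1.3.

\subsection*{6.1. Notation}
Let $F^\bullet$ be the filtration defined by the decomposition of Theorem 5.1. The subgroup $\CH^j(W_k)=P_k\CH^j(X_k)$ of $\CH^j(X_k)$ is given the induced filtration.

\begin{stmt}{Theorem 6.2}
Let $X$ be $X_1$ or $X_2$, and let $d=\dim X$.
\begin{enumerate}
\item $\CH^j(h^i(X))=0$ if $i<j$ or $i>2j$ \textup{(Conjecture B)}.
\item $F^1\CH^j(X)=\CH^j_{\hom}(X)$ for all $j$ \textup{(Conjecture D)}.
\item $F^2\CH^d(X)=\CH^d_{\Alb}(X)$. In particular, Conjecture C holds for $X_1$ in the sense of \textup{1.2}.
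\item If $\operatorname{char}K=0$, then $F^2\CH^2(X_2)\subseteq\CH^2_{\AJ}(X_2)$.
\item $\CH^0(W_1)=\CH^0(W_2)=\CH^1(W_2)=0$, and
\begin{align*}
\CH^2(W_1)&=F^2\CH^2(W_1)=\CH^2_{\Alb}(X_1),\\
\CH^2(W_2)&=F^1\CH^2(W_2)=\CH^2_{\hom}(W_2),\\
\CH^3(W_2)&=F^3\CH^3(W_2)=F^3\CH^3(X_2).
\end{align*}
\item $\CH^1(W_1)\simeq\MW$, and this group is zero if $\operatorname{char}K=0$.
\end{enumerate}
\end{stmt}

\subsection*{6.3. Proof of Theorem 6.2}
By 1.1.3(a),(b), the Chow groups of the summands vanish outside the codimensions in the following table, where $a\ge0$.
\[
\begin{array}{l|cccc}
\text{summand}&\LL^a&J\LL^a&W_1\LL^a&W_2\\ \hline
\text{degree }i&2a&2a+1&2a+2&3\\
\text{codimension }j&a&a+1&a+1,\ a+2&2,\ 3
\end{array}
\]

(1) Every entry satisfies $j\le i\le2j$.

(2) The cycle class map is zero on $\CH^j(h^i(X))$ for $i\ne2j$, so we must show that it is injective for $i=2j$. The groups concerned are $\CH^a(\LL^a)=\Q$, where this is clear, and $\CH^{a+1}(W_1\LL^a)=\CH^1(W_1)$, where it follows from 1.1.3(b).

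(3) Applying 1.1.3(c) to $\bigoplus_{i\le2d-2}h^i(X)$ gives $F^2\CH^d(X)\subseteq\CH^d_{\Alb}(X)$. Conversely, let $z\in\CH^d_{\Alb}(X)$. By (2), $z$ lies in $F^1$. Its component in
\[
\CH^d(h^{2d-1}(X))\simeq\CH^1(J)\subseteq\CH^1(C)
\]
is the image of $z$ under a correspondence from $X$ to $C$. It therefore lies in the Albanese kernel of the curve $C$, which is zero. So $z$ lies in $F^2$.

(4) Apply 1.1.3(d) to $h^2(X_2)$.

(5) The vanishing statements are in the table. By (1) and the table,
\begin{align*}
F^2\CH^2(X_1)&=\CH^2(h^2(X_1))=\CH^2(W_1),\\
F^3\CH^3(X_2)&=\CH^3(h^3(X_2))=\CH^3(W_2).
\end{align*}
Also $\CH^2(W_2)\subseteq\CH^2(h^3(X_2))\subseteq F^1\CH^2(X_2)$. Together with (2) and (3), these give the three displayed assertions.

(6) The isomorphism is (4.4.1), and $\dim\MW=\rho(X_1)-m$ by (4.4.2). In characteristic zero we conclude as in [Shioda, 1972]. The relatively minimal elliptic surface $X_1$ has $c_1^2=0$, Euler number $Nc$, and irregularity equal to the genus $g$ of $C$. Noether's formula then gives $h^{1,1}=\frac56Nc+2g$. The map $j:C\to\mathbb P^1$ is a Galois cover of degree $Nc$, branched over three points with indices $2,3,N$. So $2g-2=\frac16Nc-c$. Therefore
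\[
\rho(X_1)\le h^{1,1}=2+(N-1)c=m,
\]
and $\MW=0$.\qed

\subsubsection*{Remark 6.4}
In [GM, Thm.~6.2(1)] the equality $\CH^1(W_1)=0$ is stated for every field $K$ as in section two. Some restriction is necessary. Take $N=4$, so that $c=6$ and $m=20$, and let $K$ be algebraically closed of characteristic $p\equiv3\pmod4$. By [Shioda, 1975], $X_1$ is then a K3 surface of Picard number $22$. By (4.4.1) and (4.4.2), $\CH^1(W_1)$ has dimension $2$.

The proof of Conjecture D for $\CH^2(X_2)$ in [GM, 6.5.3] uses the vanishing of this group. The proof above uses only that it injects into cohomology, and so covers this case as well.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bae, Y., Feusi, J., Iribar L\'opez, A. and Molcho, S., \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337 (2026).

Corti, A. and Hanamura, M., \emph{Motivic decomposition and intersection Chow groups, I}, Duke Math. J. \textbf{103} (2000), 459--522.

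Deligne, P., \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp.~355 (1969), Lecture Notes in Math. 179, Springer.

Deligne, P., \emph{La conjecture de Weil, II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

Deligne, P. and Rapoport, M., \emph{Les sch\'emas de modules de courbes elliptiques}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

Deninger, C. and Murre, J.P., \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. reine angew. Math. \textbf{422} (1991), 201--219.

Fulton, W., \emph{Intersection Theory}, Springer, 1984.

Fulton, W., MacPherson, R., Sottile, F. and Sturmfels, B., \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995), 181--193.

Gordon, B.B., Hanamura, M. and Murre, J.P., \emph{Chow--K\"unneth projectors for modular varieties}, C. R. Math. \textbf{335} (2002), 745--750; \emph{Relative Chow--K\"unneth projectors for modular varieties}, J. reine angew. Math. \textbf{558} (2003), 1--14; \emph{Absolute Chow--K\"unneth projectors for modular varieties}, ibid. \textbf{580} (2005), 139--155.

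Gordon, B.B. and Murre, J.P., \emph{Chow motives of elliptic modular surfaces and threefolds}, arXiv:alg-geom/9610007 (1996). All references to [GM] are to this version.

Jannsen, U., \emph{Motivic sheaves and filtrations on Chow groups}, Motives, Proc. Sympos. Pure Math. 55, part 1, Amer. Math. Soc., 1994, 245--302.

K\"unnemann, K., \emph{On the Chow motive of an abelian scheme}, ibid., 1994, 189--205.

M\"uller-Stach, S. and Saito, M., \emph{Relative Chow--K\"unneth decompositions for morphisms of threefolds}, arXiv:0911.3639 (2009).

Murre, J.P., \emph{On the motive of an algebraic surface}, J. reine angew. Math. \textbf{409} (1990), 190--204.

Murre, J.P., \emph{On a conjectural filtration on the Chow groups of an algebraic variety, I, II}, Indag. Math. (N.S.) \textbf{4} (1993).

Scholl, A.J., \emph{Motives for modular forms}, Invent. Math. \textbf{100} (1990), 419--430.

Scholl, A.J., \emph{Classical motives}, Motives, Proc. Sympos. Pure Math. 55, part 1, Amer. Math. Soc., 1994, 163--187.

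Shioda, T., \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972), 20--59.

Shioda, T., \emph{Algebraic cycles on certain K3 surfaces in characteristic $p$}, Manifolds--Tokyo 1973, Univ. Tokyo Press, 1975, 357--364.

Totaro, B., \emph{The motive of a classifying space}, Geom. Topol. \textbf{20} (2016); arXiv:1407.1366.

Wildeshaus, J., \emph{Chow motives without projectivity}, Compos. Math. \textbf{145} (2009); arXiv:0806.3380.

\endgroup
\end{document}
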